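\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spn}{\operatorname{span}}
\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{6pt}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Utilitarian choice without social expected utility]{Utilitarian Social Choice without Social Expected Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echenique and Valenzuela-Stookey show that a planner with a random expected utility, who respects a Pareto axiom on every menu of lotteries, mixes the choices of $m$ agents with fixed weights. We prove that, with three or more policies, the planner may maximize an arbitrary random continuous utility with thin indifference sets, and the axiom is needed only on menus of at most $\max\{3,m+1\}$ lotteries. No smaller bound in terms of $m$ is valid. If the axiom holds on all menus, then monotonicity of choice probabilities alone yields fixed weights on menus of full-support lotteries.
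\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A society can settle a decision by drawing one of its members at random and adopting that member's choice. \cite{EV} call such a rule \emph{weighted utilitarian} when the odds of the draw are the same in every decision problem. They use these rules as a foundation for welfare measures such as the median compensating variation. They also characterize them by a Pareto axiom: a linear inequality that holds for every agent's choice probabilities on a menu must hold for the planner's.

The axiom concerns one menu at a time, so something else has to tie the menus together. In \cite{EV} this is the assumption that the planner has a random expected utility. It is the stochastic counterpart of the premise in \cite{Harsanyi} that society obeys expected utility, the premise that \cite{Diamond} disputed. In addition, the axiom is imposed on menus of unbounded size, and the proof uses menus that approximate a ball.

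This paper has two aims. The first is to remove both requirements. Our main result (Theorem~\ref{thm:main}) lets the planner maximize any random continuous utility with thin indifference sets. \emph{With three or more policies, respecting Pareto on menus of at most $\max\{3,m+1\}$ lotteries makes this planner a weighted utilitarian on all menus.} Here $m$ is the number of agents. The bound does not depend on the number of policies or on the agents' preferences, and it is attained for every $m$ (Proposition~\ref{prop:sharp}).

The second aim is to dispense with a social utility altogether. Theorem~\ref{thm:mono} shows that, when the axiom holds on all menus, it is enough that enlarging a menu never makes an old option more likely.

Section~\ref{sec:example} gives an example of weights that vary with the menu. Section~\ref{sec:model} sets up the model, and Section~\ref{sec:collective} states the main result. Section~\ref{sec:why} examines its hypotheses. Section~\ref{sec:mono} treats monotone planners, and Section~\ref{sec:lit} reviews related work. Proofs are in the appendices.

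\section{Motivating example: weights that move with the menu}\label{sec:example}

Suppose there are two policies, so that a lottery is a number $x\in[0,1]$. Agent 1 always picks the largest available number and agent 2 the smallest. The planner draws $b$ uniformly from $[0,1]$ and maximizes $|x-b|$. From a menu $D$, she follows agent 1 with probability
\[
\tfrac12(\min D+\max D),
\]
and agent 2 otherwise. She maximizes a random continuous utility, and on each menu her behavior is an average of the agents'. Yet her weights depend on the menu.

Thus the characterization in \cite{EV} can fail once the planner departs from expected utility. We shall see that this kind of failure requires there to be only two policies.

\section{General model}\label{sec:model}

\paragraph{Policies and menus.} There are $n+1$ policies. The set of lotteries is the simplex $X=\{x\in\R^n_+:\sum_jx_j\le1\}$, with interior $X^\circ$. A \emph{menu} is a nonempty finite set $D\subseteq X$. A \emph{stochastic choice rule} $\rho$ assigns to each menu a probability distribution $\rho(\cdot,D)$ on $D$.

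\paragraph{The agents.} We normalize von Neumann--Morgenstern indexes to lie on the unit sphere $S\subset\R^n$. For a finite $D\subset\R^n$, the \emph{cell} of $x\in D$ is
\[
N(D,x)=\{u\in S:u\cdot x\ge u\cdot y\text{ for all }y\in D\}.
\]
A \emph{regular random expected utility} \citep{GP} is a Borel probability measure on $S$ that gives measure zero to every hyperplane $v^\perp$, $v\ne0$. Each agent $i=1,\dots,m$ has such a measure $\pi_i$, and chooses according to $\rho_i(x,D)=\pi_i(N(D,x))$.

\paragraph{The planner.} The planner's rule $\rho$ is \emph{weighted utilitarian} if $\rho=\sum_i\alpha_i\rho_i$ for some weights $\alpha_i\geq0$ that sum to one. It \emph{respects Pareto at $D$} if, for every $c:D\to\R$,
\[
\sum_{x\in D}c(x)\rho_i(x,D)\ge0\ \text{ for all }i\quad\Longrightarrow\quad\sum_{x\in D}c(x)\rho(x,D)\ge0 .
\]
By separation, this holds if and only if $\rho(\cdot,D)$ is a convex combination of the $\rho_i(\cdot,D)$.

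\begin{definition}
The rule $\rho$ \emph{maximizes a random utility} if there are a probability space $(\Omega,\PP)$ and a jointly measurable $w:\Omega\times X\to\R$ such that each $w(\omega,\cdot)$ is continuous, is not constant on any nonempty open set, and
\[
\rho(x,D)\ge\PP\big(w(x)>w(y)\text{ for all }y\in D\setminus\{x\}\big)\qquad\text{for all menus $D$ and $x\in D$}.
\]
\end{definition}

We suppress $\omega$ from the notation. The definition imposes no linearity, convexity or smoothness on $w$. Ties may have positive probability, and may be broken in any menu-dependent way.

\section{Collective choice}\label{sec:collective}

\subsection{The expected utility benchmark}

The starting point is Theorem 2 of \cite{EV}, which reads as follows in our notation.

\begin{theorem}[\citealp{EV}]\label{thm:EV}
Suppose that the planner maximizes $u\cdot x$, where $u\in S$ has law $\pi$. Then she respects Pareto at every menu if and only if $\pi$ is a convex combination of $\pi_1,\dots,\pi_m$.
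\end{theorem}

Their theorem lists two further equivalent conditions, local behavioral utilitarianism and a bound on agreement. At each menu, both are equivalent to respecting Pareto there. Either may therefore replace the Pareto axiom below.

\subsection{From expected utility to random utility}

Our main result weakens the hypothesis on the planner and the axiom at the same time.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and suppose that $\rho$ maximizes a random utility. The following are equivalent:
\begin{enumerate}
\item $\rho$ is weighted utilitarian.
\item $\rho$ respects Pareto at every menu.
\item $\rho$ respects Pareto at every menu with at most $\max\{3,m+1\}$ lotteries.
\end{enumerate}
If $w(x)=u\cdot x$, where $u\in S$ has law $\pi$, they hold if and only if $\pi$ is a convex combination of $\pi_1,\dots,\pi_m$.
\end{theorem}

In particular, the axiom forces the planner to behave as if she had a regular random expected utility. This is a conclusion about choice probabilities. The realized utilities need not be linear, as the second example in \cite{Lin20} shows.

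The proof is in Appendix~\ref{app:main}, and has three parts. First, replacing a lottery by two nearby lotteries cuts its cell by a hyperplane. By the Cram\'er--Wold theorem, a suitable cut removes one degree of freedom from the weights. This is where the number $m+1$ comes from. The first cut is wasted if binary menus are uninformative, and in that case a topological argument supplies a triangle that removes two degrees of freedom at once.

Second, the axiom on three-element menus makes $w$ quasiconvex, so that it has a local index $u_x\in S$ at almost every lottery $x$. Small menus near $x$ show that the law of $u_x$ is a mixture of the $\pi_i$.

Third, we show that this mixture does not depend on $x$. Add to a menu a lottery that the agents choose very rarely. No other option can gain probability, whereas any change in the mixture would make some option gain. This limits how the planner's indifference surfaces can bend, and the finite number of agents then rules out any dependence on $x$.

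\subsection{How large must the menus be?}

The bound in Theorem~\ref{thm:main} cannot be lowered, even for the planners of Theorem~\ref{thm:EV}.

\begin{proposition}\label{prop:sharp}
Let $m\ge1$. In each of the following cases, there are $m$ agents and a planner, all with regular random expected utilities, such that the planner respects Pareto at every menu with at most $\ell$ lotteries but is not weighted utilitarian:
\begin{enumerate}
\item $n=2$ and $\ell=\max\{3,m+1\}-1$;
\item $n\ge2$ and $\ell=\max\{2,\lfloor m/(n+1)\rfloor\}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:sharp}. Thus $\max\{3,m+1\}$ is the exact threshold for three policies, and it is the best bound that depends on $m$ alone. For each fixed $n\ge3$ the threshold grows linearly in $m$, but we do not determine its exact value.

\section{Why restrict the planner's utility?}\label{sec:why}

Section~\ref{sec:example} shows that Theorem~\ref{thm:main} needs $n\ge2$. The two conditions on $w$ are needed as well.

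Let $e$ be a vertex of $X$. Suppose that $\pi_1$ is concentrated on indexes that rank $e$ first, and that $\pi_2$ is uniform. Let the planner choose $e$ when it is available, and follow agent 2 otherwise. On each menu she coincides with one of the agents, so she respects Pareto. Menus in $X^\circ$ force the weights $(0,1)$, by Lemma~\ref{lem:onemenu} below, and the menu of all vertices contradicts these weights.

This planner maximizes a random utility that is discontinuous only at $e$. Like every planner, she also maximizes a constant utility. So neither continuity nor thinness of indifference sets can be dropped.

\section{An alternative foundation: monotone choice}\label{sec:mono}

Call $\rho$ \emph{monotone} if $\rho(x,D)\ge\rho(x,D')$ whenever $x\in D\subseteq D'$. This is much weaker than the existence of a random utility.

\begin{theorem}\label{thm:mono}
Let $n\ge2$. If $\rho$ is monotone and respects Pareto at every menu, then there are weights $\alpha_i\geq 0$, summing to one, such that $\rho(\cdot,D)=\sum_i\alpha_i\rho_i(\cdot,D)$ for every menu $D\subset X^\circ$. The equality holds for all menus if, in addition, for some $z\in X^\circ$ and all $x\in D$,
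\[
\lim_{t\downarrow0}\rho\big((1-t)x+tz,\,(1-t)D+tz\big)=\rho(x,D).
\]
\end{theorem}

The proof is in Appendix~\ref{app:mono}. The planner of Section~\ref{sec:why} is monotone, so the last condition cannot be omitted. We do not know whether Theorem~\ref{thm:mono} survives a bound on the size of the menus.

\section{Literature}\label{sec:lit}

The closest work is \cite{EV}, from which we take the model of the agents, the axiom and the notion of weighted utilitarianism. The analysis of menus through normal cones and mixtures is due to \cite{GP}. They characterize finitely additive random expected utility by monotonicity, linearity, extremeness and mixture continuity. Theorem~\ref{thm:mono} shows that, for a social planner, the Pareto axiom replaces linearity as well as extremeness.

\cite{PP} derive random dictatorship from monotonicity, ex post efficiency and independence of irrelevant alternatives. Their argument varies the profile of preferences, while we keep one profile and assume no independence. \cite{Mongin} obtains affine aggregation of nonatomic probabilities for a single profile. There the aggregate is assumed to be a probability measure on the common state space, which is the property that we have to derive.

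\cite{Lin20,Lin26} studies the identification of random non-expected utility. For betweenness preferences, \cite{Lin26} applies the Cram\'er--Wold theorem to the normal vector of the indifference set through a lottery. Our local index is the same object for a larger class of preferences, and is related to the local utility of \cite{Machina}. Lemma~\ref{lem:CW} is known; see, for example, \cite{Lyons}. The last step in the proof of Lemma~\ref{lem:triangle} uses the argument that a one-form on the projective plane with zero integral over every line is exact \citep{Michel}.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Clearly (1) implies (2), and (2) implies (3). We prove that (3) implies (1). Put $k=\max\{3,m+1\}$.

\subsection{Preliminary definitions and notation}

A \emph{measure} is a finite signed Borel measure on $S$, and $\|\cdot\|$ is the total variation norm. We write $\nu\one_E$ for the restriction of $\nu$ to $E$, and say that $\nu$ \emph{vanishes on} $E$ if $\nu\one_E=0$. For $v\neq0$ let $H_v=\{u\in S:u\cdot v>0\}$. A measure is \emph{regular} if it vanishes on every $v^\perp$. It is \emph{balanced} if $\nu(H_v)=0$ for all $v$, and \emph{even} if it is invariant under $u\mapsto-u$. Let $N^+(D,x)$ be the set of $u\in S$ for which $x$ is the unique maximizer in $D$.

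Let $K$ be the convex hull of the $\pi_i$, and put
\[
W=\spn\{\pi_i-\pi_1:i\le m\},\qquad d=\dim W\le m-1,\qquad\mu=\textstyle\sum_i\pi_i .
\]
Since $W$ is finite-dimensional, $|\delta|\le C\|\delta\|\mu$ for all $\delta\in W$ and some constant $C$. Respecting Pareto at $D$ means that some $\nu\in K$ has $\nu(N(D,x))=\rho(x,D)$ for all $x\in D$.

The \emph{rank} of a linear space $V$ of measures on sets $C_1,\dots,C_J$ is the rank of the map $\nu\mapsto(\nu(C_j))_j$. The sets \emph{identify} $V$ if this map is injective. For a finite $D\subset\R^n$, these terms refer to its cells. Cells are unchanged by translating and positively scaling $D$. Under small perturbations of the points of $D$, their indicators converge off finitely many hyperplanes. So regular measures of cells vary continuously, and ranks cannot drop.

A \emph{clustering} of $D$ is a family $(A_x)_{x\in D}$ of nonempty finite subsets of $\R^n$. Its \emph{size} is $\sum_x|A_x|$, and its \emph{cells} are the sets $N(D,x)\cap N(A_x,a)$, $a\in A_x$. They are the limits, in the same sense, of the cells of
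\begin{equation}\label{eq:cluster}
D_\ep=\bigcup_{x\in D}(x+\ep A_x)\qquad\text{as }\ep\downarrow0 .
\end{equation}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:CW}
A regular balanced measure is even. In particular, if it is concentrated on some $H_a$, it is zero.
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is concentrated on $H_a$. Radial projection onto the affine hyperplane $\{u:u\cdot a=1\}$ turns $\nu$ into a measure that gives zero to every half-space. Its Fourier transform vanishes, so $\nu=0$ \citep{CW}. In general,
\[
\nu(H_a\cap H_b)-\nu(H_{-a}\cap H_{-b})=\nu(H_a)-\nu(H_{-b})=0 .
\]
So the odd part of $\nu$, restricted to any $H_a$, is balanced, and is therefore zero.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $V$ be a finite-dimensional space of regular measures with rank $s$ on $D$, where $|D|\ge2$. Then $V$ is identified by a clustering of $D$ of size at most $|D|+\dim V-s$.
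\end{lemma}

\begin{proof}
Start with $A_x=\{0\}$ for all $x$. Suppose that a nonzero $\nu\in V$ gives zero to all current cells. Choose a cell $C=N(D,x)\cap N(A_x,a)$ with $\nu\one_C\ne0$. Since $C$ lies in a closed hemisphere, Lemma~\ref{lem:CW} gives $v$ with $\nu(C\cap H_v)\ne0$. Splitting $C$ into $C\cap H_v$ and $C\cap H_{-v}$ raises the rank. This split is the limit, as $\ep\downarrow0$, of adding $a+\ep v$ to $A_x$. So one more point raises the rank, and we can repeat.
\end{proof}

\begin{lemma}\label{lem:triangle}
If $\nu_1,\nu_2$ are linearly independent, regular and balanced, then their span has rank $2$ on some three-point set.
\end{lemma}

Lemma~\ref{lem:triangle} is proved in Appendix~\ref{app:triangle}.

\begin{lemma}\label{lem:onemenu}
A finite-dimensional space $V$ of regular measures of total mass zero is identified by a set of at most $\max\{3,\dim V+1\}$ points.
\end{lemma}

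\begin{proof}
If some member of $V$ is not balanced, take a two-point set $D$ on which $V$ has rank $1$. If all are balanced and $\dim V\ge2$, take a three-point set on which $V$ has rank $2$. If $\dim V\le1$, take any two-point set. In each case Lemma~\ref{lem:cut} gives an identifying clustering of the required size. Then \eqref{eq:cluster} identifies $V$ for small $\ep$.
\end{proof}

\subsection{The planner's local index}

If $z$ lies strictly between $x$ and $y$, no agent chooses $z$ from $\{x,z,y\}$. So the planner does not, and $w(z)\le\max\{w(x),w(y)\}$ almost surely. By continuity and a countable dense set of such triples, $w$ is almost surely quasiconvex. We discard the exceptional event.

For $x\in X$ define
\[
\Gamma(x)=\{u\in S:\ u\cdot(y-x)\le0\text{ for all $y\in X$ with }w(y)\le w(x)\}.
\]
Suppose that $x$ does not minimize $w$. Then $\{w\le w(x)\}$ is convex with nonempty interior, and each of its nonempty open subsets meets the convex set $\{w<w(x)\}$. So the second set is dense in the first, and separating it from $x$ shows that $\Gamma(x)\neq\emptyset$. If instead $x$ minimizes $w$, the set of minimizers is convex with empty interior. It lies in a hyperplane, so $\Gamma(x)$ contains an antipodal pair. In both cases the level set of $x$ is Lebesgue null.

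If $\Gamma(x)$ contains $u\ne u'$, there is a rational $v$ with $u\cdot v>0>u'\cdot v$. Then $x$ is the unique minimizer of $w$ on the line $x+\R v$. For fixed $v$, this jointly measurable condition holds for at most one point of each line parallel to $v$. By Fubini's theorem there is a set $X^*\subseteq X^\circ$ of full Lebesgue measure such that, for each $x\in X^*$, $\Gamma(x)$ is almost surely a singleton $\{u_x\}$. In that event,
\begin{equation}\label{eq:local}
u_x\cdot a>u_x\cdot b\quad\Longrightarrow\quad w(x+\ep a)>w(x+\ep b)\ \text{ for all small }\ep>0 .
\end{equation}
To see this, pick $u^\ep\in\Gamma(x+\ep b)$. Any limit point $u$ satisfies $u\cdot(y-x)\le0$ whenever $w(y)<w(x)$. As $x$ is not a minimizer, $u\in\Gamma(x)$ by density. Hence $u^\ep\to u_x$, and eventually $u^\ep\cdot(a-b)>0$, which gives \eqref{eq:local}. By \eqref{eq:local}, $u_x$ is measurable. Let $\nu_x$ be its law.

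\begin{lemma}\label{lem:local}
$\nu_x\in K$ for every $x\in X^*$.
\end{lemma}

\begin{proof}
Let $E\subset\R^n$ have at most $k$ points. Apply the axiom at $x+\ep E$ and let $\ep\downarrow0$. By compactness of $K$, \eqref{eq:local} and Fatou's lemma, some $\nu\in K$ satisfies
\begin{equation}\label{eq:fatou}
\nu_x(N^+(E,e))\le\nu(N(E,e))\qquad\text{for all }e\in E .
\end{equation}
Take $E=\{v,-v,tb\}$ with $b\perp v$ nonzero and $t>0$. Then \eqref{eq:fatou} gives $\nu_x(v^\perp\cap H_b)\le\mu(\{|u\cdot v|\le t|b|\})$, which tends to zero with $t$. Finitely many such $H_b$ cover $S\cap v^\perp$, so $\nu_x$ is regular.

Both sides of \eqref{eq:fatou} now sum to one, so equality holds. By Lemma~\ref{lem:onemenu} we can choose $E$ to identify $\spn\{\pi_i-\nu_x:i\le m\}$. This space contains $\nu-\nu_x$, so $\nu_x=\nu$.
\end{proof}

If $w(x)=u\cdot x$, then $\nu_x=\pi$, so Lemma~\ref{lem:local} already proves the last sentence of the theorem.

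Call a menu $D\subset X^*$ \emph{generic} if, almost surely, $w$ has no ties on $D$. Level sets are null, so adding almost any point to a generic menu leaves it generic. For generic $D$, let $\nu_D$ be the law of the local index at the best element of $D$. If $x$ is best then $u_x\in N(D,x)$. Hence $\nu_D$ is regular, and
\begin{equation}\label{eq:nuD}
\nu_D\one_{N(D,x)}=\PP(x\text{ is best in }D,\ u_x\in\cdot\,)\le\nu_x\one_{N(D,x)} .
\end{equation}
We write $\nu_{xy}$ for $\nu_{\{x,y\}}$.

\begin{lemma}\label{lem:nuD}
Let $D$ be generic, with $|D|\ge2$.
\begin{enumerate}
\item For each clustering of $D$ of size at most $k$, some $\nu\in K$ gives every cell the same mass as $\nu_D$.
\item If $W$ has rank $|D|-1$ on $D$, then $\nu_D\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity of $w$, \eqref{eq:local} and Fatou's lemma,
\[
\liminf_{\ep\downarrow0}\rho(x+\ep a,D_\ep)\ge\nu_D\big(N(D,x)\cap N(A_x,a)\big).
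\]
The right-hand sides sum to one, so they are the limits. The axiom at $D_\ep$ and compactness of $K$ give (1). For (2), the space $V=\spn\{\pi_i-\nu_D:i\le m\}$ contains $W$, so it has rank $|D|-1$ on $D$. By Lemma~\ref{lem:cut} it is identified by a clustering of size at most $m+1$. Now apply (1).
\end{proof}

\begin{lemma}\label{lem:chain}
Let $L$ be a linear space of measures and $R$ a nonempty open cone. Suppose that every point of $X^\circ$ has a neighborhood in which $\nu_x-\nu_y\in L$ for all generic pairs with $x-y\in R$. Then $\nu_x-\nu_y\in L$ for all $x,y\in X^*$.
\end{lemma}

\begin{proof}
Fix $z_0\in X^\circ$ and a short $v\in R$. If $x,y\in X^*$ are close enough to $z_0$, then almost every $z$ near $z_0-v$ forms generic pairs with both, and $x-z,\,y-z\in R$. So the class of $\nu_x$ modulo $L$ is constant on $X^*$ near each point of $X^\circ$. The claim follows because $X^\circ$ is connected and $X^*$ is dense.
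\end{proof}

The next two subsections show that $\nu_x$ does not depend on $x\in X^*$. Let
\[
G=\{v\ne0:\delta(H_v)\ne0\text{ for some }\delta\in W\},
\]
the open symmetric cone of directions in which the agents' binary choice probabilities differ. By Lemma~\ref{lem:nuD}, $\nu_{xy}\in K$ for every generic pair with $x-y\in G$.

\subsection{Agents who differ on some binary menu}

Suppose that $G\ne\emptyset$. In Steps 1--3 we fix a unit vector $v_0\in G$.

\paragraph{Step 1: thin triangles.} By Lemma~\ref{lem:cut}, $W$ is identified by a clustering $(A,B)$ of $\{v_0,0\}$ of size at most $d+1\le m$. Let $C_1,\dots,C_J$ be its cells. For a nonzero $\delta\in W$, the numbers $\delta(C_j)$ sum to zero and are not all zero. By compactness, $\max_j\delta(C_j)\ge c\|\delta\|$ on $W$ for some $c>0$.

Let $R\subseteq G$ be an open convex cone around $v_0$, and let $T=\{x,z,y\}$ be generic with $x-z,\,z-y\in R$. Consider the clustering of $T$ with $A$ at $x$, $B$ at $y$ and $\{0\}$ at $z$. Its size is at most $m+1$. Let $C'_j$ be its cells at $x$ and $y$. We choose $R$ so narrow that, for every such $T$, the symmetric difference of $C_j'$ and $C_j$ has $\mu$-measure less than $c/C$. Then
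\begin{equation}\label{eq:positive}
\max_j\delta(C'_j)>0\qquad\text{for every nonzero }\delta\in W .
\end{equation}

By Lemma~\ref{lem:nuD}, some $\nu\in K$ has $\nu(C_j')=\nu_T(C'_j)$ for all $j$. A lottery that is best in $T$ is also best in any submenu containing it. So \eqref{eq:nuD} gives $\nu_T\le\nu_{xy}$ on $N(T,x)\cup N(T,y)$. Thus $\nu-\nu_{xy}\in W$ is nonpositive on each $C'_j$, and \eqref{eq:positive} forces $\nu=\nu_{xy}$. Summing over the cells at $x$, we obtain
\[
\PP(x\text{ is best in }T)=\PP\big(w(x)>w(y),\ u_x\in N(T,x)\big).
\]
The same holds with $x$ and $y$ exchanged.

The event on the left is contained in the event on the right. Now consider the event
\begin{equation}\label{eq:forbidden}
w(z)>w(x)>\max\Big\{w(y),\ \min_{[x,z]}w\Big\}.
\end{equation}
It implies $u_x\cdot(y-x)\le0$ and $u_x\cdot(z-x)\le0$, so it lies in the difference of the two events and is null. For each $\omega$, \eqref{eq:forbidden} is an open condition on the triple. Using a countable dense set of generic triples, we conclude: \emph{almost surely, \eqref{eq:forbidden} fails for all $x,z,y\in X^\circ$ such that $x-z$ and $z-y$ both lie in $R$ or both lie in $-R$.}

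\paragraph{Step 2: near-indifference is decided locally.} Choose $\eta>0$ and an open cone $R'\subseteq R$ around $v_0$ such that $v-2\eta u\in R$ for all unit vectors $v\in R'$ and $u\in S$. Let $\{p,q\}$ be generic, with $v=(p-q)/|p-q|\in R'\cup-R'$. We claim that, almost surely, $0<u_p\cdot v<\eta$ implies $w(p)>w(q)$.

Suppose instead that $w(q)>w(p)$. Put $e=v-2\eta u_p$, so that $u_p\cdot e<0$. By \eqref{eq:local}, $y=p+\ep e$ has $w(y)<w(p)$ for small $\ep>0$. The point $z=p+\ep'v$ has $w(z)>w(p)$ for small $\ep'>0$. By continuity there is $x$ strictly between $q$ and $p$ with $w(p)<w(x)<w(z)$. Since $p\in[x,z]$, \eqref{eq:forbidden} holds. If $\ep'/\ep$ is small, $z-x$ and $y-z$ both lie in whichever of $\pm R$ contains $v$. This contradicts Step 1.

The claim, applied to both orderings of the pair, gives
\begin{equation}\label{eq:bands}
\nu_{pq}=\nu_p\ \text{ on }\{0<u\cdot v<\eta\},\qquad\nu_{pq}=\nu_q\ \text{ on }\{-\eta<u\cdot v<0\}.
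\end{equation}

\paragraph{Step 3: the $\nu_x$ agree near $v_0^\perp$.} Fix $u_0\in S\cap v_0^\perp$. Choose an open neighborhood $O\subseteq H_{u_0}$ of $u_0$, and an open cone $R''\subseteq R'$ around $v_0$, such that $|u\cdot v|<\eta$ for all $u\in O$ and all unit $v\in R''$. Let
\[
L_v=\{\delta\in W:\delta\text{ vanishes on }O\cap H_v\}.
\]
If $\{p,q\}$ is generic and $v=p-q\in R''$, then \eqref{eq:bands} gives
\[
\nu_p-\nu_q=(\nu_p-\nu_{pq})+(\nu_{pq}-\nu_q)\in L_v+L_{-v}.
\]

The subspaces of $W$ that vanish on $O\cap\{u\cdot v>1/j\}$ decrease to $L_v$ as $j\to\infty$, so one of them equals $L_v$. It follows that $L_{v'}\subseteq L_v$ for all $v'$ near $v$. In any open subset of $R''$, a minimizer of $\dim L_v+\dim L_{-v}$ therefore has a neighborhood on which both spaces are constant. By Lemma~\ref{lem:chain}, for a dense set of $v\in R''$ we have $\nu_x-\nu_y\in L_v+L_{-v}$ for \emph{all} $x,y\in X^*$.

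Fix $x,y\in X^*$ and put $\delta=\nu_x-\nu_y$. If $\delta=\delta'+\delta''$ with $\delta'\in L_v$ and $\delta''\in L_{-v}$, then $\delta\one_{O\cap H_v}=\delta''\one_O$. So $\delta\one_{O\cap H_v}$ belongs to the finite-dimensional space $W\one_O$ for a dense set of $v\in R''$. By continuity, it does so for all $v\in R''$.

Let $v_t=v_0+tu_0$, and choose $\tau>0$ with $v_t\in R''$ for $|t|\le\tau$. The sets $O\cap H_{v_t}$ increase with $t$, and $t\mapsto|\delta|(O\cap H_{v_t})$ is continuous. If this function were not constant on $[-\tau,\tau]$, taking differences would give infinitely many nonzero, mutually singular members of $W\one_O$. Hence $\delta$ vanishes on $O\cap(H_{v_\tau}\setminus H_{v_{-\tau}})$, which is a neighborhood of $u_0$.

\paragraph{Step 4: the $\nu_x$ agree everywhere.} Let $W_0$ be the space of $\delta\in W$ that vanish on the open set $S\cap\bigcup_{v\in G}v^\perp$. As $v_0$ and $u_0$ were arbitrary, Step 3 shows that $\nu_x-\nu_y\in W_0$ for all $x,y\in X^*$.

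Every $\delta\in W_0$ is balanced. Indeed, the continuous function $v\mapsto\delta(H_v)$ is locally constant on $G$ and zero off $G$. It takes countably many values on the connected set $\R^n\setminus\{0\}$, so it is constant. It is also odd, so it is zero.

Let $\{x,y\}$ be generic with $v=x-y\in G$, and put $\delta=\nu_x-\nu_y$. By \eqref{eq:nuD},
\begin{equation}\label{eq:pair}
\nu_{xy}\le\nu_x\one_{H_v}+\nu_y\one_{H_{-v}} .
\end{equation}
The right-hand side has mass $1+\delta(H_v)=1$, so equality holds. Thus $\delta\one_{H_v}=\nu_{xy}-\nu_y$ belongs to $W$, and hence to $W_0$. It is balanced, so it is zero by Lemma~\ref{lem:CW}. Likewise $\delta\one_{H_{-v}}=0$. By Lemma~\ref{lem:chain}, $\nu_x$ is constant on $X^*$.

\subsection{Agents who agree on every binary menu}

Suppose that $G=\emptyset$. Then every member of $W$ is balanced, and hence even. So \eqref{eq:pair} is an equality for every generic pair. In other words, almost surely $w(x)>w(y)$ if and only if $u_x\in H_{x-y}$. For every generic $T$ and $x\in T$, it follows that
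\begin{equation}\label{eq:between}
\nu_T=\nu_x\ \text{ on }N(T,x).
\end{equation}

We use the following construction. Fix a triangle $T_0$ and two of its vertices $a,b$. If a generic pair $x,y$ is close to a given point of $X^\circ$, and $x-y$ lies in a narrow cone around $a-b$, then the pair extends to a generic $T=\{x,y,z\}$ that is as close as we like to $T_0$, up to translation and positive scaling. Here $x$ corresponds to $a$ and $y$ to $b$.

If $d=0$, then $K$ is a point and there is nothing to prove.

If $d=1$, Lemma~\ref{lem:onemenu} gives a triangle $T_0$ on which a generator of $W$ is nonzero. It is then nonzero on the cells of two vertices $a,b$, and so on $N(T,x)$ and $N(T,y)$. By the axiom at $T$ and \eqref{eq:between}, some $\nu\in K$ gives $N(T,x)$ the same mass as $\nu_x$, and $N(T,y)$ the same mass as $\nu_y$. Hence $\nu_x=\nu=\nu_y$, and Lemma~\ref{lem:chain} applies.

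If $d\ge2$, Lemma~\ref{lem:triangle} gives a triangle $T_0$ on which $W$ has rank $2$. Take any two vertices $a,b$ and any compact $Q\subseteq N^+(T_0,a)\cap-N^+(T_0,b)$. We may assume that $W$ has rank $2$ on $T$ and that $Q\subseteq N(T,x)\cap-N(T,y)$. By Lemma~\ref{lem:nuD}, $\nu_T\in K$. So $\nu_T-\nu_x$ and $\nu_T-\nu_y$ are even, and by \eqref{eq:between} both vanish on $Q$. By Lemma~\ref{lem:chain}, $\nu_x-\nu_y$ vanishes on $Q$ for all $x,y\in X^*$. Countably many such sets $Q$ cover $S$ apart from three hyperplanes. Again $\nu_x$ is constant on $X^*$.

\subsection{From local indexes to all menus}

We have shown that $\nu_x=\nu$ for some $\nu\in K$ and all $x\in X^*$. Therefore \eqref{eq:pair} is an equality for every generic pair $\{p,q\}$. So, almost surely, $u_p\cdot(q-p)<0$ implies $w(q)<w(p)$. Now fix $p\in X^*$ and any $y\in X$, and let $q\to y$ along a sequence that forms generic pairs with $p$. Almost surely,
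\[
u_p\cdot(y-p)<0\quad\Longrightarrow\quad w(y)\le w(p).
\]

Let $D$ be any menu with $|D|\ge2$, and let $x\in D$. Choose $y_0\in D\setminus\{x\}$ and points $p_j=x+t_j(y_0-x)+o(t_j)$ in $X^*$, with $t_j\downarrow0$. Put
\[
E_j=\{u\in S:u\cdot x>u\cdot p_j>u\cdot y\text{ for all }y\in D\setminus\{x\}\}.
\]
If $u_{p_j}\in E_j$, then almost surely $w(x)>w(p_j)\ge w(y)$ for all $y\in D\setminus\{x\}$. Thus $\rho(x,D)\ge\nu(E_j)$. Each $u\in N^+(D,x)$ lies in $E_j$ for large $j$, so $\rho(x,D)\ge\nu(N(D,x))$. Both sides sum to one over $x\in D$, so they are equal. Hence $\rho$ is weighted utilitarian. \qed

\section{Other omitted proofs}

\subsection{Proof of Lemma \ref{lem:triangle}}\label{app:triangle}

Let $\nu=(\nu_1,\nu_2)$ and $|\nu|=|\nu_1|+|\nu_2|$. For nonzero $a,b$ put
\[
F(a,b)=\nu(\{u:(u\cdot a)(u\cdot b)<0\})=2\nu(H_a\cap H_{-b})\in\R^2 .
\]
Since $\nu$ is balanced, $F(a,-b)=-F(a,b)$ and $F(a,\pm a)=0$. A triangle with edge vectors $a+b+c=0$ has cells of measure $F(a,b)/2$, $F(b,c)/2$ and $F(c,a)/2$, and these sum to zero. Any three coplanar, pairwise nonparallel vectors are the edge vectors of a triangle, after multiplication by nonzero scalars.

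Suppose that no triangle has rank $2$. Then for each plane $P$ through the origin, the space $\ell(P)=\spn\{F(a,b):a,b\in P\}$ has dimension at most one. We prove below that, when $n=3$, this forces all the $\ell(P)$ into one line. That argument does not use the independence of $\nu_1$ and $\nu_2$.

This suffices for general $n$. Fix $a$. Any two planes containing $a$ lie in a subspace of dimension at most three. Projecting $\nu$ to the unit sphere of that subspace preserves regularity, balance and the relevant values of $F$. So all the vectors $F(a,b)$ lie in one line. Some nontrivial combination $\delta$ of $\nu_1,\nu_2$ then has $\delta(H_a\cap H_{-b})=0$ for all $b$. By Lemma~\ref{lem:CW}, $\delta$ vanishes on $H_a$ and is even. So $\delta=0$, a contradiction.

From now on $n=3$. Write $\ell(p)=\ell(p^\perp)$, and let $Z=\{p\in S:\ell(p)\ne\{0\}\}$. We show that $\ell$ is locally constant on $Z$ and that $Z$ is connected.

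\paragraph{Step 1: a transport identity.} For orthonormal $p,v$ define
\[
\Phi(p,v)=\int\arctan\frac{u\cdot(v\times p)}{u\cdot v}\dd\nu(u)\in\R^2 .
\]
By regularity $\Phi$ is continuous. It is odd in $p$ and even in $v$. Let $v_\theta=\cos\theta\,e_1+\sin\theta\,e_2$, where $(e_1,e_2,p)$ is a positive orthonormal frame. At $v=v_\theta$ the integrand equals $\arctan\tan(\theta-\varphi)$, where $\varphi=\varphi(p,u)$ is the angular coordinate of $u$ about $p$. This function of $\theta$ has mean zero and slope one, and jumps by $-\pi$ when $u\cdot v_\theta=0$. Since $\nu(S)=0$,
\[
\int_0^{2\pi}\Phi(p,v_\theta)\dd\theta=0,\qquad\Phi(p,v_{\theta'})-\Phi(p,v_\theta)=-\pi F(v_\theta,v_{\theta'})\quad(0<\theta'-\theta<\pi).
\]
So the values of $\Phi(p,\cdot)$ span $\ell(p)$, and a coordinate of $\Phi(p,\cdot)$ that is constant is zero. In particular, $Z$ is open and symmetric.

Now keep $v$ fixed, and move $p$ along the great circle $v^\perp$ with velocity $v\times p$. The derivative of the integrand is $-(u\cdot p)(u\cdot v)/(1-(u\cdot p)^2)$, which is at most $(1-(u\cdot p)^2)^{-1/2}$ in absolute value. The function
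\[
M(p)=\int(1-(u\cdot p)^2)^{-1/2}\dd|\nu|(u)
\]
is integrable on $S$, and hence on almost every great circle. Call those circles \emph{good}. By Fubini's theorem, $\Phi(\cdot,v)$ is absolutely continuous on each good circle, with derivative
\[
B(p,v)=-\int\frac{(u\cdot p)(u\cdot v)}{1-(u\cdot p)^2}\dd\nu(u).
\]
What matters is that $B(p,v)$ is \emph{linear} in $v$ and bounded by $M(p)$.

\paragraph{Step 2: $\ell$ is locally constant on $Z$.} Let $p_0\in Z$, and say $\Phi_1(p_0,\cdot)\ne0$. Choose smooth frames near $p_0$, and a smooth periodic $\kappa$ such that
\[
g(p)=\int_0^{2\pi}\kappa(\theta)\Phi(p,v_\theta)\dd\theta
\]
has $g_1\ne0$ on a small cap around $p_0$. On this cap put $r=g_2/g_1$. Then $\ell(p)$ is spanned by $(1,r(p))$, and $\Phi_2=r\Phi_1$.

We have $g(p)=\int\tilde\kappa(\varphi(p,u))\dd\nu(u)$ for a smooth periodic $\tilde\kappa$. The gradient of $\varphi$ in $p$ is bounded by a constant times $(1-(u\cdot p)^2)^{-1/2}$. As in Step 1, $r$ is therefore absolutely continuous along good circles in the cap. Its derivative $\lambda(p,v)$ is defined when $M(p)<\infty$ and is linear in $v$. Differentiating $\Phi_2=r\Phi_1$ gives
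\[
\lambda(p,v)\,\Phi_1(p,v)=B_2(p,v)-r(p)B_1(p,v)
\]
for almost all $(p,v)$. By continuity in $v$, this holds for almost every $p$ and all unit $v\perp p$.

Suppose that $\lambda(p,\cdot)\ne0$ at such a $p$. The right-hand side is linear and vanishes on the kernel of $\lambda(p,\cdot)$, so it is a multiple of $\lambda(p,\cdot)$. Then $\Phi_1(p,\cdot)$ is constant, hence zero, contradicting $g_1(p)\ne0$. So $\lambda=0$ almost everywhere. Thus $r$ is constant along almost every great-circle arc in the cap, and by continuity it is constant on the cap.

\paragraph{Step 3: $Z$ is connected.} Suppose that a component $Y$ of $Z$ is not symmetric, so that $Y\cap-Y=\emptyset$. Every great circle is connected and symmetric, so it has a point outside $Y\cup-Y$. Put $s=\one_Y-\one_{-Y}$ and $\Psi(p,v)=s(p)\Phi(p,v)$. Since $\Phi(p,\cdot)=0$ on the boundaries of $\pm Y$, the function $\Psi$ is continuous. For the same reason it is absolutely continuous along good circles, with derivative $sB$. Unlike $\Phi$, it is even in $p$.

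Let $(\kappa_j)$ be a smooth approximate identity on $SO(3)$, and put
\[
\Psi_j(p,v)=\int\kappa_j(\gamma)\Psi(\gamma p,\gamma v)\dd\gamma .
\]
The orthonormal pairs form a copy of $SO(3)$, so $\Psi_j$ is smooth and $\Psi_j\to\Psi$ uniformly. The derivative of $\Psi_j(\cdot,v)$ along $v^\perp$ is the corresponding average of $sB$, and is linear in $v$. Hence there is a smooth $\R^2$-valued one-form $\beta$ on $S$ whose restriction to each circle $v^\perp$ is the differential of $\Psi_j(\cdot,v)$.

As $\Psi_j$ is even in $p$, $\beta$ is invariant under the antipodal map. That map reverses orientation, so the density of $\mathrm{d}\beta$ with respect to area is odd. By Stokes' theorem this density integrates to zero over each hemisphere, so by Lemma~\ref{lem:CW} it is also even. Thus $\mathrm{d}\beta=0$, and $\beta=\mathrm{d}f$ for a function $f$ on $S$. Consequently $\Psi_j(p,v)-f(p)$ depends only on $v$.

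Take points $p_1,p_2,p_3$ and unit vectors $v_{12},v_{23},v_{31}$, with $v_{ab}$ orthogonal to $p_a$ and $p_b$. The last observation gives, for each $\Psi_j$ and hence for $\Psi$,
\begin{multline*}
[\Psi(p_1,v_{12})-\Psi(p_1,v_{31})]+[\Psi(p_2,v_{23})-\Psi(p_2,v_{12})]\\
+[\Psi(p_3,v_{31})-\Psi(p_3,v_{23})]=0 .
\end{multline*}
Let $p_1\in Y$, and let $v_{12},v_{31}\perp p_1$ be arbitrary. Choose $p_2\in v_{12}^\perp$ and $p_3\in v_{31}^\perp$ outside $Y\cup-Y$. The last two brackets vanish. So $\Phi(p_1,\cdot)$ is constant, hence zero, contradicting $p_1\in Z$.

Every component of $Z$ is therefore symmetric, and contains a path from a point to its antipode. Such a path is a noncontractible loop in the projective plane. Any two such loops meet, because their intersection number modulo $2$ is one. Hence $Z$ has at most one component. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

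By Lemma~\ref{lem:onemenu}, distinct regular probability measures induce distinct choice rules. So we need a planner's measure $\pi\notin K$ that passes the axiom on the stated menus. For $\ell=2$, let $\pi$ and $\pi_1=\dots=\pi_m$ be two distinct even regular probability measures. Both choose each option from a binary menu with probability $1/2$.

For the remaining cases, let $\sigma_0,\dots,\sigma_m$ be uniform distributions on disjoint cubes in the hyperplane $\{u:u_n=1\}$, projected radially to $S$. Given a menu $D$ and $c:D\to\R$, define $\lambda\in\R^{m+1}$ by
\[
\lambda_j=\sum_{x\in D}c(x)\sigma_j(N(D,x)).
\]
Let $\Lambda$ be the set of vectors that arise from menus with at most $\ell$ lotteries. It is invariant under scaling and under adding constant vectors.

Suppose that the vectors with coordinate sum zero have a basis $t_1,\dots,t_m$ such that no $\lambda\in\Lambda$ satisfies $t_i\cdot\lambda>0$ for all $i$. For small $\ep>0$, put
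\[
\pi=\frac1{m+1}\sum_j\sigma_j,\qquad\pi_i=\pi+\ep\sum_jt_{ij}\sigma_j .
\]
These are regular probability measures, and $\pi\notin K$ by linear independence. If the axiom failed at a menu with at most $\ell$ lotteries, some $c$ would have a strictly larger expectation for each agent than for the planner. That would give $t_i\cdot\lambda>0$ for all $i$. It remains to find the basis.

Let $n=2$ and $\ell=m$. The cubes are intervals on a line, which we number from left to right. Define $t_i$ by $t_i\cdot\lambda=(-1)^i(\lambda_i-\lambda_{i-1})$, and suppose that all these numbers are positive. In interval $j$, pick an index with a unique choice $x_j\in D$ such that $c(x_j)\ge\lambda_j$ if $j$ is even, and $c(x_j)\le\lambda_j$ if $j$ is odd. Then $x_j\ne x_{j-1}$. The indexes on the line that choose a given lottery form an interval, so $x_0,\dots,x_m$ are all distinct. Hence $|D|>\ell$.

Finally, let $\ell(n+1)\le m$. The volume of a polytope with a bounded number of facets is a semialgebraic function of its defining inequalities. So $\Lambda$ is a finite union of semialgebraic images of sets of dimension at most $\ell(n+1)$, and is nowhere dense in $\R^{m+1}$. Modulo constant vectors, its complement contains an open cone, and hence an open simplicial cone $\{\lambda:t_i\cdot\lambda>0\text{ for all }i\}$. \qed

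\subsection{Proof of Theorem \ref{thm:mono}}\label{app:mono}

Call a menu \emph{fine} if all its cells have diameter less than $r$. We choose $r>0$ so small that, for all $\delta\in W$,
\begin{equation}\label{eq:fine}
\sum_{x\in D}|\delta(N(D,x))|\ge\tfrac12\|\delta\|\ \text{ if $D$ is fine},\qquad|\delta|(E)\le\tfrac15\|\delta\|\ \text{ if }\operatorname{diam}E\le3r .
\end{equation}
For the first inequality, compactness gives finitely many continuous $f:S\to[-1,1]$ such that every $\delta\in W$ of norm one has $\int f\dd\delta>3/4$ for one of them. It suffices that each of these functions vary by less than $1/4$ on every cell. The second inequality holds for small $r$ because $\mu$ has no atoms when $n\ge2$. By the axiom and \eqref{eq:fine}, each fine $D$ has a unique $\nu^D\in K$ that induces $\rho(\cdot,D)$.

Suppose that $D$ and $D'=D\cup\{z\}$ are both fine, and let $\delta=\nu^{D'}-\nu^D$. If $N(D,x)$ does not meet $N(D',z)$, then $N(D',x)=N(D,x)$, and monotonicity gives $\delta(N(D,x))\le0$. The other cells of $D$ lie in a set of diameter at most $3r$. The numbers $\delta(N(D,x))$ sum to zero, so \eqref{eq:fine} gives
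\[
\tfrac14\|\delta\|\le\sum_{x\in D}\max\{\delta(N(D,x)),0\}\le\tfrac15\|\delta\| .
\]
Hence $\nu^{D'}=\nu^D$.

The fine menus form an open set in the Hausdorff metric. Indeed, if $D_j\to D$, $x_j\in D_j$, $x_j\to x$, $u_j\in N(D_j,x_j)$ and $u_j\to u$, then $x\in D$ and $u\in N(D,x)$. If $D'$ is close to a fine $D$, we can pass from $D$ to $D\cup D'$, and from there to $D'$, one point at a time through fine menus. So $\nu^D$ is locally constant.

The cells of a Minkowski sum are intersections of cells of the summands. Hence any two fine menus $D,D'$ are joined by the continuous path of fine menus $(1-t)D+tD'$. It follows that $\nu^D=\nu$ for a single $\nu\in K$ and all fine $D$.

Now let $D\subset X^\circ$, $|D|\ge2$ and $x\in D$. Put $h(u)=\max_{y\in D\setminus\{x\}}u\cdot y$. Given $r'\in(0,r)$, let $A$ consist of $0$ and a finite subset of $S$ so dense that all cells of $A$ have diameter less than $r'$. For small $\ep$, the set $E=(D\setminus\{x\})+\ep A$ is a fine menu that contains $D\setminus\{x\}$ and does not contain $x$. Its cells have diameter less than $r'$.

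Let $E'=E\cup\{x\}$ and $y\in E$. If $N(E',y)$ is empty, the axiom gives $\rho(y,E')=0$. Otherwise $N(E,y)$ contains an index $u$ with $u\cdot x\le h(u)+\ep$, and therefore
\[
N(E,y)\subseteq Q:=\{u\in S:u\cdot x\le h(u)+\ep+r'\operatorname{diam}X\}.
\]
In that case monotonicity gives $\rho(y,E')\le\rho(y,E)=\nu(N(E,y))$. Using monotonicity once more,
\[
\rho(x,D)\ge\rho(x,E')=1-\sum_{y\in E}\rho(y,E')\ge1-\nu(Q).
\]
Letting $\ep$ and $r'$ tend to zero yields $\rho(x,D)\ge\nu(N(D,x))$. Summing over $x$ shows that equality holds.

For an arbitrary menu $D$, the menu $(1-t)D+tz$ lies in $X^\circ$ and has the same cells as $D$ when $0<t<1$. The last claim of the theorem follows on letting $t\downarrow0$. \qed

\end{document}
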